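# Partitioning-based M-estimators with logarithmically many observations per cell

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study M-estimators built from $K$ locally supported basis functions, such as splines, and $n$ observations in $\mathbb R^d$. For bounded scores we prove sup-norm consistency under the condition $K\log n/n\to0$, which cannot be weakened. This answers a question of Cattaneo, Feng and Shigida. Under the same condition we obtain a Bahadur representation whose remainder is sharp for median regression, logarithm included. We also couple the score process with a Gaussian process at rate $(K/n)^{1/2}\log^{7/2}n$ in every dimension, in place of $(K^3/n)^{1/10}\log^{1/2}n$. The coupling rests on a dimension-free Gaussian approximation for sums of bounded random vectors.

## 1. Previous results and what is new

Let $h$ be the mesh size, $K\asymp h^{-d}$, $N=nh^d$ and $L=\log n$. Let $m$ be the smoothness of the target, and $\gamma$ the mean-square Hölder exponent of the score ($\gamma=1/2$ for quantile regression).

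The best general results I know are those of Cattaneo, Feng and Shigida [1], henceforth CFS, which improve on Belloni et al. [2]. CFS prove consistency under $K/n\to0$, up to logarithms, for bases whose functions each live on one cell, and for smooth strongly convex losses. They leave the general case open (their Section 4.4). They also note that no consistency proof is available for unconstrained non-convex problems (their Section 4.2).

For bounded scores, such as those of quantile, distribution and logistic regression, the comparison is as follows.

| | CFS | This paper |
|---|---|---|
| Consistency, general local basis | $K^2L^{3/2}/n\to0$ and $m>d/2$ | $KL/n\to0$, all $m,d$ |
| Unconstrained non-convex loss | not covered | bounded losses, spline bases |
| Stochastic Bahadur remainder | $L\,(L^d/N)^{(1+\gamma)/2}$, assuming consistency | $(L/N)^{(1+\gamma)/2}$ |
| Gaussian coupling of the score | $(K^3/n)^{1/10}L^{1/2}$ | $(K/n)^{1/2}L^{7/2}$ |

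Other work covers special cases or gives slower rates.

- Couplings under nearly minimal growth conditions are known for $d=1$ and a single loss [3, 4].
- For scores of product form, Cattaneo and Yu [5] obtain the rate $N^{-1/(d+2)}$ for local smoothers and $N^{-1/2}$ for Haar bases, up to logarithms.
- The higher-order Yurinskii coupling [6] improves on the classical rate $n^{-1/6}$ by matching third or higher moments, which a Gaussian target generally cannot do.
- The method of [7] couples suprema rather than processes.
- Luo and Zhou [8] treat dependent data under stronger growth conditions, and [9] treats least squares by local perturbations.

Our coupling tool, Theorem 4, also gives the rate $n^{-1/2}\log^{d+5/2}n$ for the empirical distribution function in $\mathbb R^d$. Rates of this form are classical for $d=1$ and for the uniform law with $d=2$ [10, 11]. The rates I know for $d\ge3$ are polynomially slower [12, 13]. The preprint [14] concerns coordinatewise Wasserstein bounds. I have not been able to compare it with Theorem 4 and claim no priority over it.

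## 2. Setting and results

Let $Z_i=(X_i,Y_i)$ be i.i.d. with law $P$. For $q\in\mathcal Q$, let $\ell_q(y,\theta)$ be locally absolutely continuous in $\theta\in\mathbb R$, with a.e. derivative $\varphi_q(y,\theta)$. The target is $\mu_q(x)$ and the score is $s_q(x,y)=\varphi_q(y,\mu_q(x))$. Given a basis $b=(b_1,\dots,b_K)^\top$, put
$$\hat\beta_q\in\arg\min_{\beta\in\mathcal B}\sum_{i=1}^n\ell_q(Y_i,b(X_i)^\top\beta),\qquad \hat\mu_q=b^\top\hat\beta_q .$$

We assume $h\to0$ and write $r=\sqrt{L/N}$ and $\omega(t)=\min(t^2,1)$. The Euclidean norm is $|\cdot|$. Constants $c,C>0$ do not depend on $n$, $q$, $x$ or the cell. The usual measurability conventions for empirical processes apply, and the probability space may be enlarged.

A class is *VC type* with envelope $\bar F$ if its $L_2(Q)$ covering numbers at radius $\epsilon\|\bar F\|_{Q,2}$ are at most $(C/\epsilon)^C$, for all finitely supported $Q$ and $0<\epsilon\le1$.

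**(A1) Basis.** $X$ has a density bounded above and away from zero on a bounded set $\mathcal X\subset\mathbb R^d$. This set is partitioned into cells $\delta$ of diameter at most $Ch$, each containing a ball of radius $ch$. Call $b_k$ *active* on $\delta$ if it is not identically zero there, and let $\Omega_k$ be the union of those cells. At most $C$ functions are active on each cell, $\operatorname{diam}\Omega_k\le Ch$, $c\le|b(x)|\le C$, and
$$\int_{\Omega_k}(b^\top u)^2\ge ch^du_k^2\qquad(u\in\mathbb R^K).$$

**(A2) Approximation.** $|\mu_q|\le C$, and there are $\beta_q$ with $\sup_{x,q}|b(x)^\top\beta_q-\mu_q(x)|\le a$, where $a=a_n\to0$. By (A1), $\|\beta_q\|_\infty\le C$.

**(A3) Score.** There are $t_0>0$, $\gamma\in(0,1]$, weights $w_q(x)\in[c,C]$ and a function $F\ge\max(1,\sup_q|s_q|)$ such that, for $|t|\le t_0$,
$$\big|E[\varphi_q(Y,\mu_q(X)+t)\mid X]-w_q(X)t\big|\le Ct^2,$$
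$$E\big[(\varphi_q(Y,\mu_q(X)+t)-s_q)^2\mid X\big]\le C|t|^{2\gamma},\qquad |\varphi_q(y,\mu_q(x)+t)-s_q|\le C(1+|t|F).$$
Moreover $E[F^2\mid X]\le C$, and $B=B_n\ge1$ satisfies $E[F^21\{F>B\}\mid X]\le CB^2/n$.

One can take $B=C$ if $F$ is bounded, $B=C\sqrt L$ if it is conditionally sub-Gaussian, and $B=n^{1/\nu}$ if $E[F^\nu\mid X]\le C$ with $\nu>2$.

**(A4) Complexity on one cell.** For each fixed $R$, the classes $\{1_\delta s_q:q\in\mathcal Q\}$ and $\{1_\delta\varphi_q(y,b(x)^\top\beta):q\in\mathcal Q,\ \|\beta\|_\infty\le R\}$ are VC type with envelope $CF$. The constants may depend on $R$.

For non-convex losses we need the separation condition
$$M_q(x,\theta):=E[\ell_q(Y,\theta)-\ell_q(Y,\mu_q(x))\mid X=x]\ge c\,\omega(\theta-\mu_q(x))\tag{S}$$
for all $\theta=b(x)^\top\beta$ with $\beta\in\mathcal B$. We consider three cases.

- **(I)** $\ell_q(y,\cdot)$ is convex and $\mathcal B=\mathbb R^K$.
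- **(II)** (S) holds and $\mathcal B=[-R,R]^K$, with fixed $R\ge\sup_q\|\beta_q\|_\infty+c$.
- **(III)** (S) holds and $\mathcal B=\mathbb R^K$. Each $b_k$ is a polynomial of bounded degree on each cell. The classes $\{1_\delta[\ell_q(y,b^\top\beta)-\ell_q(y,b^\top\beta_q)]:q\in\mathcal Q,\beta\in\mathbb R^K\}$ are VC type with a constant envelope.

Section 9 shows that Assumptions 1–6 of CFS imply (A1)–(A4) with $a=Ch^m$, and that their two consistency lemmas fall under (I) and (II).

**Theorem 1 (consistency).** Assume (A1)–(A4), one of (I)–(III), and $BL/N\to0$. With probability tending to one, minimizers exist for all $q$. Uniformly over the choice of minimizers,
$$\sup_q\|\hat\beta_q-\beta_q\|_\infty=o_P(1).$$

Define
$$H_q=h^{-d}E[w_qbb^\top],\qquad S_q=\frac1N\sum_ib(X_i)s_q(Z_i),\qquad \beta_q^*=H_q^{-1}h^{-d}E[w_qb\mu_q].$$
Thus $b^\top\beta_q^*$ is the weighted least-squares projection of $\mu_q$.

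**Theorem 2 (Bahadur representation).** Assume (A1)–(A4), one of (I)–(III), $r\to0$ and $Br=O(1)$. Then
$$\sup_q\|\hat\beta_q-\beta_q^*+H_q^{-1}S_q\|_\infty=O_P\big(r(r+a)^\gamma+a^2\big).$$
Moreover,
$$\sup_{x,q}|\hat\mu_q-\mu_q|=O_P(r+a),\qquad \sup_{x,q}|\hat\mu_q-\mu_q+b^\top H_q^{-1}S_q|=O_P(r^{1+\gamma}+a).$$

For the coupling, let $\mathcal Q$ be a point or a compact interval. As in Theorem 2 of CFS, assume
$$E[(s_q-s_{q'})^2\mid X]\le C|q-q'|.\tag{A5}$$
All four examples of CFS also satisfy
$$\sum_j(s_{q_{j+1}}(z)-s_{q_j}(z))^2\le CF(z)^2\quad\text{for all }q_1<q_2<\cdots.\tag{V}$$
Set $\varrho_n=BL^{5/2}/\sqrt N$ if $\mathcal Q$ is a point. Otherwise set $\varrho_n=BL^{7/2}/\sqrt N$ if (V) holds, and $\varrho_n=(BL^{7/2}/\sqrt N)^{1/2}$ if it does not.

**Theorem 3 (strong approximation).** Assume (A1)–(A5) and $\varrho_n\to0$. There is a centered Gaussian process $G_q\in\mathbb R^K$, with the same covariance as $\sqrt NS_q$, such that
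$$\sup_q\|\sqrt NS_q-G_q\|_\infty=O_P(\varrho_n).$$

Suppose also that one of (I)–(III) holds and $E[s_q^2\mid X]\ge c$. Let $\lambda(x)\ne0$ be $b(x)$ or one of its partial derivatives, and let $\sigma_q^2(x)=\operatorname{Var}(\lambda(x)^\top H_q^{-1}G_q)$. Then
$$\sup_{x,q}\frac{\big|\sqrt N\lambda(x)^\top(\hat\beta_q-\beta_q^*)+\lambda(x)^\top H_q^{-1}G_q\big|}{\sigma_q(x)}=O_P\big(\varrho_n+\sqrt L(r+a)^\gamma+\sqrt Na^2\big).$$

For bounded scores this error vanishes at the mean-square optimal mesh $h\asymp n^{-1/(2m+d)}$ for all $m$ and $d$. At that mesh the coupling of CFS requires $m>d$. For $\lambda=b$, centering at $\mu_q$ adds the usual bias $O(\sqrt Na)$.

Our Gaussian process has the population covariance, whereas that of CFS is Gaussian conditionally on the design. With only $\nu$ moments, the condition $\varrho_n\to0$ agrees with their moment restriction up to logarithms. Their separate restriction $K^3/n\to0$ disappears.

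**Theorem 4 (dimension-free coupling).** Let $\xi_1,\dots,\xi_n$ be i.i.d. and centered in $\mathbb R^D$, with $|\xi_i|\le1$ and covariance $\Sigma$. For each $p\ge2$ there is a single coupling with $W\sim\mathcal N(0,n\Sigma)$ such that
$$\Big\|\Big\langle y,\sum_i\xi_i-W\Big\rangle\Big\|_{L^p}\le Cp\log^{3/2}(en)\,|y|\qquad\text{for every }y\in\mathbb R^D.$$
The constant $C$ is universal.

**Corollary 5.** For any law on $\mathbb R^d$, the empirical process $\alpha_n(t)=n^{-1/2}\sum_i(1\{X_i\le t\}-P(X\le t))$ can be coupled with a centered Gaussian process $\mathbb G$ of the same covariance so that
$$E\sup_t|\alpha_n(t)-\mathbb G(t)|\le C_d\,n^{-1/2}\log^{d+5/2}(en).$$

Section 8 gives lower bounds. The powers of the logarithm in Theorems 3 and 4 and Corollary 5 are not claimed to be optimal.

## 3. The dimension-free coupling

We replace the summands one at a time, following Zhai [15], and use Hermite expansions as in Bonis [16]. Bounding transport cost by a flux is also a known device [17]. The dimension is eliminated by moving each summand to the origin along the curve $e^{-tA^{-1}}\xi$, where $A$ is the covariance of the Gaussian part accumulated so far. Notation in the next two proofs is local.

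We use two standard facts.

**Flows** [18, Proposition 8.1.8]. Let $\rho_s$, $0\le s\le1$, be a narrowly continuous family of probability measures with $\partial_s\rho_s+\operatorname{div}(v_s\rho_s)=0$. Suppose $v$ is smooth in $(s,x)$ and $\int_0^1\int|v_s|\,d\rho_s\,ds<\infty$. Then the equation $\dot X_s=v_s(X_s)$ with $X_0\sim\rho_0$ almost surely has a solution on $[0,1]$, and $X_s\sim\rho_s$.

**Wiener chaos** [19]. For a standard Gaussian vector $z$, let $\mathcal E_u(z)=e^{\langle u,z\rangle-|u|^2/2}$. The projections of $\mathcal E_u$ and $\mathcal E_{u'}$ on the $j$th chaos have inner product $\langle u,u'\rangle^j/j!$. Every element $f$ of that chaos satisfies $\|f\|_p\le(p-1)^{j/2}\|f\|_2$ for $p\ge2$.

**Lemma 6.** Let $k\ge0$ be an integer and $A=k\Sigma+8pI$. Let $\Gamma\sim\mathcal N(0,A)$, $g\sim\mathcal N(0,\Sigma)$ and $\xi\sim\xi_1$ be independent. The laws of $\Gamma+g$ and $\Gamma+\xi$ have a coupling $(X_0,X_1)$ with
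$$\|\langle y,X_1-X_0\rangle\|_p\le \frac{12p\sqrt{2+\log(k+1)}}{k+1}\,|y|\qquad\text{for all }y.$$

*Proof.* **Step 1: a flow.** Let $\phi$ be the density of $\Gamma$. For $\zeta\in\{\xi,g\}$ put
$$\zeta_t=e^{-tA^{-1}}\zeta,\qquad\rho_\zeta(x)=E\phi(x-\zeta),\qquad J_\zeta(x)=\int_0^\infty E[A^{-1}\zeta_t\,\phi(x-\zeta_t)]\,dt.$$
The field $J_\zeta$ is smooth and integrable because $\int_0^\infty E|A^{-1}\zeta_t|\,dt<\infty$. Integrating the identity
$$\frac d{dt}\phi(x-\zeta_t)=\operatorname{div}[A^{-1}\zeta_t\,\phi(x-\zeta_t)]$$
gives $\operatorname{div}J_\zeta=\phi-\rho_\zeta$.

Set $J=J_\xi-J_g$, $\rho_s=(1-s)\rho_g+s\rho_\xi$ and $v_s=J/\rho_s$. The flow theorem applies and defines a coupling $(X_0,X_1)$, which does not depend on $y$.

Since $E\zeta=0$, Jensen's inequality gives $\rho_\zeta/\phi\ge\exp(-E|A^{-1/2}\zeta|^2/2)\ge1/2$. Hence
$$\|\langle y,X_1-X_0\rangle\|_p\le\int_0^1\Big(\int|\langle y,J\rangle|^p\rho_s^{1-p}\Big)^{1/p}ds\le2\,\|\langle y,J\rangle/\phi\|_{L^p(\phi)}.\tag{1}$$

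**Step 2: expansion of the flux.** Put
$$R_t=A^{-1/2}e^{-tA^{-1}},\quad\kappa_t=\|R_t\|_{\rm op}\le(8p)^{-1/2},\quad u=R_t\zeta,\quad\alpha=\langle R_ty,A^{-1/2}\zeta\rangle.$$
With $z=A^{-1/2}x$,
$$\langle y,J_\zeta(x)\rangle/\phi(x)=\int_0^\infty f_{t,\zeta}(z)\,dt,\qquad f_{t,\zeta}(z)=E[\alpha\,\mathcal E_u(z)].$$
We have $E|\alpha|e^{|u|^2/2}<\infty$, since $u$ is either bounded or Gaussian with covariance at most $I/16$. So the expectation defining $f_{t,\zeta}$ converges in Gaussian $L^2$. The $j$th chaos component of $f_{t,\zeta}$ is determined by the tensor $T_j=E[\alpha u^{\otimes j}]$ and has $L^2$ norm $|T_j|/\sqrt{j!}$.

Now $T_0=0$, and $T_1$ is the same for $\xi$ and $g$. Only the terms with $j\ge2$ survive in $f_{t,\xi}-f_{t,g}$.

Let $\lambda=1/(k+1)$. Since $\Sigma\preceq I$, we have $\Sigma\preceq\lambda A$. Therefore
$$Euu^\top\preceq\lambda I,\qquad E\alpha^2\le\lambda|R_ty|^2.$$
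The first bound and Cauchy–Schwarz give $|E[Vu]|^2\le\lambda EV^2$ for every scalar random variable $V$. Summing this over the coordinates $V$ of $\alpha u^{\otimes(j-1)}$ yields
$$|T_j|^2\le\lambda E[\alpha^2|u|^{2j-2}]\le 2^jj!\,\lambda^2|R_ty|^2\kappa_t^{2j-2}.$$
For $\zeta=\xi$ the last step uses $|u|\le\kappa_t$. For $\zeta=g$ it uses $E|u|^2\le\kappa_t^2$ and, by Hölder and Minkowski,
$$E[\alpha^2|u|^{2j-2}]\le\|\alpha^2\|_j\,\big\||u|^2\big\|_j^{j-1}\le(2j-1)!!\,E\alpha^2\,(E|u|^2)^{j-1}.$$
Since $\sqrt{2p}\,\kappa_t\le1/2$, the chaos inequality gives
$$\|f_{t,\xi}-f_{t,g}\|_p\le2\lambda|R_ty|\sum_{j\ge2}(2p)^{j/2}\kappa_t^{j-1}\le8p\lambda\,|R_ty|\,\kappa_t.\tag{2}$$

**Step 3: integration in $t$.** Diagonalizing $A$ gives $\int_0^\infty|R_ty|^2dt=|y|^2/2$.

The spectrum of $A$ lies in $[a_0,a_1]=[8p,8p+k]$. So $\kappa_t^2$ is at most $1/a_0$ for $t\le a_0$, at most $1/t$ for $a_0\le t\le a_1$, and at most $a_1^{-1}e^{-2t/a_1}$ for $t\ge a_1$. Thus
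$$\int_0^\infty\kappa_t^2\,dt\le2+\log(k+1).$$
Integrate (2), apply Cauchy–Schwarz, and use (1). ∎

*Proof of Theorem 4.* Take $\Gamma_0\sim\mathcal N(0,8pI)$ and $g_i\sim\mathcal N(0,\Sigma)$, independent of each other and of the $\xi_i$. Let
$$U_k=\Gamma_0+\sum_{i\le k}g_i+\sum_{i>k}\xi_i.$$
Lemma 6 couples the laws of $U_k$ and $U_{k+1}$: add the same independent sum $\sum_{i>k+1}\xi_i$ to both sides. Adding $\Gamma_0$ at the start and removing it at the end each cost $\|\langle y,\Gamma_0\rangle\|_p\le\sqrt8\,p|y|$.

Glue these couplings and apply the triangle inequality. The theorem follows because
$$\sum_{k=0}^{n-1}\frac{\sqrt{2+\log(k+1)}}{k+1}\le C\log^{3/2}(en).\qquad∎$$

We record the form used below. Let $\zeta_i$ be i.i.d. with $|\zeta_i|\le\Lambda$, and let $\mathcal Y$ be a finite set of vectors. Centering, rescaling and taking $p=\max(2,\log\#\mathcal Y)$ gives a coupling with $W\sim\mathcal N(0,n\operatorname{Cov}\zeta_1)$ such that
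$$E\max_{y\in\mathcal Y}\Big|\Big\langle y,\sum_i(\zeta_i-E\zeta_i)-W\Big\rangle\Big|\le C\Lambda\max_{y\in\mathcal Y}|y|\,\log(2\#\mathcal Y)\log^{3/2}(en).\tag{3}$$

## 4. Two preliminary lemmas

We use the following maximal inequality [7, Corollary 5.1]. Suppose a class has envelope $\bar F$, uniform covering numbers at most $(A/\epsilon)^v$ with $A\ge e$ and $v\ge1$, and $\sup_fPf^2\le\sigma^2\le P\bar F^2$. With $l=v\log(A\|\bar F\|_{P,2}/\sigma)$,
$$E\sup_f\Big|\sum_i(f(Z_i)-Pf)\Big|\le C\Big(\sigma\sqrt{nl}+l\,\big\|\max_i\bar F(Z_i)\big\|_2\Big).\tag{4}$$

In Sections 4–7 we have $N\to\infty$, so there are at most $Cn$ cells and basis functions. Call a class *admissible* if its covering numbers at radius $\epsilon\|F\|_{Q,2}$ are at most $(Cn/\epsilon)^C$, uniformly in $Q$. This property is preserved by:

- multiplication by a fixed bounded function;
- sums and differences of boundedly many classes;
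- unions of $Cn$ classes.

By (A4) and (III), every class to which we apply the next lemma is therefore admissible.

**Lemma 7.** Let $t,\tau\in[1/n,1]$. If an admissible class satisfies $|f|\le C(1+tF)$ and $Pf^2\le Ch^d\tau^2$, then
$$E\sup_f\Big|\frac1N\sum_i(f(Z_i)-Pf)\Big|\le C\big(\tau r+(1+tB)r^2\big).$$

*Proof.* By (A3), $E\max_iF(Z_i)^2\le B^2+nE[F^21\{F>B\}]\le CB^2$. Apply (4) with $\bar F=C(1+tF)\ge F/n$ and $\sigma^2=Ch^d\tau^2$. Then $l\le CL$. ∎

**Lemma 8.** We have $cI\preceq H_q\preceq CI$, $\|H_q^{-1}\|_{\infty\to\infty}\le C$ and $\|\beta_q^*-\beta_q\|_\infty\le Ca$.

*Proof.* The eigenvalue bounds follow from (A1) and the bounded overlap of the $\Omega_k$.

For the inverse we use the classical argument for banded matrices [20]. For large $C$, $H_q^{-1}=C^{-1}\sum_{j\ge0}(I-H_q/C)^j$. The $j$th power has spectral norm at most $\vartheta^j$ for a fixed $\vartheta<1$. It has at most $C(1+j)^d$ nonzero entries per row. Its absolute row sums are therefore at most $C(1+j)^{d/2}\vartheta^j$, which is summable.

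Finally, $\beta_q^*-\beta_q=H_q^{-1}h^{-d}E[w_qb(\mu_q-b^\top\beta_q)]$, which gives the last bound. ∎

## 5. Proof of Theorem 1

We control the criterion separately on each cell, and then show deterministically that these errors do not accumulate. The second step is a discrete version of the hole-filling argument from elliptic regularity [21, 22].

Write $\beta=\beta_q+u$. In cases (II) and (III), let $u$ range over $\mathcal U=\mathcal B-\beta_q$. In case (I), let $\mathcal U=[-c_0,c_0]^K$ for a small fixed $c_0>0$. Define
$$\Lambda_\delta(u)=\frac1N\sum_{i:X_i\in\delta}\big[\ell_q(Y_i,b(X_i)^\top(\beta_q+u))-\ell_q(Y_i,b(X_i)^\top\beta_q)\big],\qquad e_\delta(u)=h^{-d}\int_\delta\omega(b^\top u).$$

**Step 1: cellwise bounds.** We claim that there is a random $\varepsilon=o_P(1)$ such that, for all $q$, $\delta$ and $u\in\mathcal U$,
$$c\,e_\delta(u)-\varepsilon\le\Lambda_\delta(u)\le C\,e_\delta(u)+\varepsilon.\tag{5}$$

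Integrating the first condition of (A3) gives $M_q(x,\mu_q(x)+t)\asymp t^2$ for small $t$. Throughout the range considered, $M_q\le C$ by the envelopes in (A4) or (III). Together with (S), or the smallness of $c_0$ in case (I), this gives $M_q(x,\theta)\asymp\omega(\theta-\mu_q(x))$ on that range. Since $\omega(s+t)\le2\omega(s)+2\omega(t)$, the expectation $E\Lambda_\delta(u)$ satisfies (5) with $Ca^2$ in place of $\varepsilon$.

In case (III), Lemma 7 directly gives $\sup|\Lambda_\delta-E\Lambda_\delta|=O_P(r+Br^2)$. In cases (I) and (II), each summand of $\Lambda_\delta(u)$ equals
$$\sum_{k\text{ active on }\delta}u_k\int_0^1b_k(X_i)\,\varphi_q(Y_i,b(X_i)^\top(\beta_q+tu))\,dt.$$
The sum has boundedly many terms and $u$ is bounded. Lemma 7 applied to the functions $1_\delta b_k\varphi_q(y,b^\top\beta)$ gives the same bound. Since $r+Br^2\to0$, (5) follows.

**Step 2: energies and coefficients.** For $u\in\mathcal U$,
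$$e_\delta(u)\le C\sum_{k\text{ active on }\delta}\omega(u_k),\qquad \omega(u_k)\le C\sum_{\delta\subset\Omega_k}e_\delta(u).\tag{6}$$
The first bound follows from boundedness of the basis. The second follows from (A1) when $u$ is bounded.

In case (III), (A1) gives a cell $\delta\subset\Omega_k$ with $\sup_\delta|b^\top u|\ge c|u_k|$. Use equivalence of norms for polynomials of bounded degree, after rescaling by $h$. The maximum of $|b^\top u|$ on the inscribed ball is at least $c|u_k|$, and its gradient there is at most $C/h$ times that maximum. Thus $|b^\top u|\ge c|u_k|$ on a subset of $\delta$ of volume $ch^d$. This proves (6).

**Step 3: hole filling.** Let $u$ minimize $\sum_\delta\Lambda_\delta$ over any product of intervals that contains $0$ and lies in $\mathcal U$.

Call two cells adjacent if some $b_k$ is active on both. Fix a cell $\delta_0$ and let $D_j$ be the set of cells within graph distance $j$ of it. By (A1), $\#D_j\le C(1+j)^d$. Put $E_j=\sum_{\delta\in D_j}e_\delta(u)$.

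Form $u'$ from $u$ by setting to zero every coordinate active on a cell of $D_j$. Then $u'$ is feasible, $\Lambda_\delta(u')=0$ on $D_j$, and $\Lambda_\delta(u')=\Lambda_\delta(u)$ outside $D_{j+1}$. Minimality gives
$$\sum_{\delta\in D_{j+1}}\Lambda_\delta(u)\le\sum_{\delta\in D_{j+1}\setminus D_j}\Lambda_\delta(u').$$
If $u_k'\neq0$ and $b_k$ is active on a cell of $D_{j+1}$, then all cells of $\Omega_k$ lie in $D_{j+2}\setminus D_j$. Hence (5), (6) and bounded overlap imply
$$E_j\le C_1(E_{j+2}-E_j)+C\varepsilon(1+j)^d.$$
With $\vartheta=C_1/(1+C_1)<1$, it follows that
$$E_j\le\vartheta E_{j+2}+C\varepsilon(1+j)^d.$$
For fixed $n$ the sequence $E_j$ is bounded. Iterating gives
$$e_{\delta_0}(u)=E_0\le C\varepsilon\sum_{i\ge0}\vartheta^i(1+2i)^d\le C\varepsilon.$$
Since $\delta_0$ was arbitrary, (6) yields
$$\max_k\omega(u_k)\le C\varepsilon.\tag{7}$$

**Step 4: conclusion.** In case (II), minimizers exist by compactness, and (7) is the assertion.

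In case (I), once $\varepsilon$ is small, (7) puts every minimizer over the cube in its interior. By convexity these points are global minimizers. The set of global minimizers is convex and misses the boundary of the cube, so it lies inside the cube.

In case (III), apply (7) on $[-T,T]^K$ for every $T\ge1$. The constants do not depend on $T$. Once $C\varepsilon<1$, all these minimizers lie in the unit cube, so the minimum does not depend on $T$. A global minimizer therefore exists, and every global minimizer satisfies (7). ∎

## 6. Proof of Theorem 2

Let
$$g_q(\beta)=\frac1N\sum_ib(X_i)\varphi_q(Y_i,b(X_i)^\top\beta).$$
Along a line in direction $k$, the increment of the criterion divided by $N$ is the integral of the $k$th coordinate of $g_q$.

This gives a substitute for the first-order condition. *If $\hat\beta$ is an interior minimizer, $\pi$ is continuous, and $\|g_q-\pi\|_\infty\le\epsilon$ near $\hat\beta$, then $\|\pi(\hat\beta)\|_\infty\le\epsilon$.* Otherwise some coordinate of $g_q$ would have a strict constant sign near $\hat\beta$, and moving that coordinate would lower the criterion. By Theorem 1, all minimizers are interior with probability tending to one.

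By (A3), Lemma 8 and the definition of $\beta_q^*$, for $\beta$ in a fixed small cube around $\beta_q^*$,
$$\|Eg_q(\beta)-H_q(\beta-\beta_q^*)\|_\infty\le C(\|\beta-\beta_q^*\|_\infty+a)^2.\tag{8}$$
Lemma 7 and $Br=O(1)$ give $\|g_q-Eg_q\|_\infty=O_P(r)$ uniformly on these cubes.

Put $\hat t=\sup_q\|\hat\beta_q-\beta_q^*\|_\infty$, which is $o_P(1)$. The first-order principle with $\pi(\beta)=H_q(\beta-\beta_q^*)$, together with Lemma 8, gives
$$\hat t\le O_P(r)+C(\hat t+a)^2.$$
Hence $\hat t=O_P(r+a^2)$. This proves the rate for $\hat\mu_q$.

Next fix $A\ge1$ and put $t=A(r+a)$. Consider the functions
$$b_k(x)\big[\varphi_q(y,b(x)^\top\beta)-s_q(x,y)\big],\qquad k\le K,\quad q\in\mathcal Q,\quad\|\beta-\beta_q^*\|_\infty\le t.$$
By (A3) they have second moment at most $Ch^dt^{2\gamma}$ and envelope $C(1+tF)$. Also $ES_q=0$. Lemma 7 and (8) give, uniformly over this set,
$$\|g_q(\beta)-S_q-H_q(\beta-\beta_q^*)\|_\infty=O_P\big(t^\gamma r+(1+tB)r^2+t^2\big)=O_P\big(r(r+a)^\gamma+a^2\big).$$

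The event $\hat t<t$ has limiting probability arbitrarily close to one when $A$ is large. On it, apply the first-order principle with $\pi(\beta)=S_q+H_q(\beta-\beta_q^*)$ and multiply by $H_q^{-1}$. This proves the main assertion. The remaining one follows from Lemma 8 and $ra^\gamma\le r^{1+\gamma}+a^{1+\gamma}$. ∎

## 7. Proofs of Theorem 3 and Corollary 5

Both proofs write the functions of interest as inner products of two short vectors. These dyadic factorizations are familiar from discrepancy theory [23].

*Proof of Theorem 3.* Let $\mathbb G$ be a $P$-Brownian bridge: a centered Gaussian process with covariance $\operatorname{Cov}_P(f,f')$. Put $G_{q,k}=h^{-d/2}\mathbb G(b_ks_q)$. This has the required covariance and, by (A5), a continuous version. It remains to couple it with the data.

**Grid.** Suppose $\mathcal Q=[0,1]$, and choose $D=2^J\le n$. Let $v(z)$ be the vector consisting of $s_0(z)$ and all increments
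$$s_{(i+1)2^{-l}}(z)-s_{i2^{-l}}(z),\qquad0\le l\le J,\quad0\le i<2^l.$$
Each grid value $s_{i/D}(z)$ is the sum of a fixed set of at most $J+2$ entries of $v(z)$. Moreover $|v|\le CF\sqrt V$, where $V=L$ under (V) and $V=D$ in general.

Set $\zeta(z)=1\{F\le B\}\,b(x)\otimes v(z)$, so that $|\zeta|\le CB\sqrt V$. Each of the $K(D+1)$ functions $b_ks_{i/D}1\{F\le B\}$ equals $\langle y,\zeta\rangle$ for a vector $y$ with $|y|\le C\sqrt L$.

Apply (3) to the vectors $\zeta(Z_i)$. Using regular conditional distributions, construct $\mathbb G$ so that $W=\sqrt n\,\mathbb G(\zeta)$. After division by $\sqrt N$, the coupling error for the truncated grid functions is
$$O_P\big(BL^3\sqrt{V/N}\big).\tag{9}$$

**Truncation.** The functions $b_ks_q1\{F>B\}$ have second moment at most $Ch^dB^2/n$. By Lemma 7, their centered contribution to $\sqrt NS_q$ is uniformly $O_P(BL/\sqrt N)$. Their Gaussian contribution on the grid is a maximum of at most $Cn^2$ Gaussian variables with variance at most $CB^2/n$. It is therefore $O_P(B\sqrt{L/n})$.

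**Discretization.** Apply Lemma 7 to $b_k(s_q-s_{q'})$ with $|q-q'|\le1/D$. By (A5), rounding $q$ to the grid changes $\sqrt NS_q$ uniformly by
$$O_P\big(\sqrt{L/D}+BL/\sqrt N\big).$$
Since $E(G_{q,k}-G_{q',k})^2\le C|q-q'|$, Dudley's entropy bound shows that rounding changes $G_q$ uniformly by $O_P(\sqrt{L/D})$.

**Choice of $D$.** Under (V), take $D\asymp n$. Otherwise take $D\asymp\sqrt N/(BL^{5/2})$. In both cases (9) and the other errors sum to $O_P(\varrho_n)$.

If $\mathcal Q$ is a point, take $v=s_q$. Then $|\zeta|\le CB$ and $|y|=1$, no discretization is needed, and (3) gives $BL^{5/2}/\sqrt N$.

**The standardized process.** By (A1) and $E[s_q^2\mid X]\ge c$, we have $\operatorname{Cov}G_q\succeq cI$. Since $\lambda(x)$ has boundedly many nonzero entries, Lemma 8 gives $\sigma_q(x)\ge c\|\lambda(x)\|_1$. The quantity to be bounded is thus at most
$$C\sqrt N\sup_q\|\hat\beta_q-\beta_q^*+H_q^{-1}S_q\|_\infty+C\sup_q\|\sqrt NS_q-G_q\|_\infty.$$
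Theorem 2 applies because $\varrho_n\to0$ implies $Br\to0$. ∎

*Proof of Corollary 5.* Assume $n\ge2$. By the randomized probability integral transform in each coordinate, we may assume uniform marginals on $(0,1]$.

Let $J=\lceil\log_2n\rceil$. Let $\zeta$ list the indicators of all products of $d$ dyadic intervals of levels $0,\dots,J$. Then $|\zeta|^2=(J+1)^d$. Each of the $(2^J+1)^d$ boxes $(0,t]$ with $t$ on the grid is a disjoint union of at most $(J+1)^d$ such products. So (3) bounds the expected error on the grid by $C_dn^{-1/2}L^{d+5/2}$. Extend the Gaussian vector to the process $\mathbb G$ as above.

The differences between a box and its grid rounding form a VC class of sets, each of probability at most $d/n$. By (4) and Dudley's bound, rounding costs at most $C_dL/\sqrt n$ in expectation for either process. ∎

## 8. Sharpness

Let $X$ be uniform on $[0,1]^d$, and let $Y$ be independent of $X$ and uniform on $[-1,1]$. Take $\ell(y,\theta)=|y-\theta|$ and the indicators of $K=h^{-d}$ equal cubes as basis. The assumptions hold with $\mu=0$, $a=0$, $H=I$, $B=1$ and $\gamma=1/2$.

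**Proposition 9.** In this model:

1. If $N\le C_0L$, there is $\epsilon>0$ such that, with probability tending to one, some minimizer has $\|\hat\beta\|_\infty\ge\epsilon$.
2. If $r\to0$ and $K\ge n^{c_0}$ for some $c_0>0$, then $P(\|\hat\beta+S\|_\infty\ge cr^{3/2})\to1$ for some $c>0$.
3. If $N\to\infty$, every coupling has $\|\sqrt NS-G\|_\infty\ge1/(4\sqrt N)$ with probability tending to one.

Thus, in general, one cannot improve the growth condition of Theorem 1 for bounded scores, the remainder of Theorem 2 for $\gamma=1/2$, or the power $N^{-1/2}$ in Theorem 3.

*Proof.* In parts 1 and 2 we condition on the design, so the cells are independent.

(1) At least $K/2$ cells contain $M\le2N$ points. In such a cell, let $A$ be the event that at least half of the responses exceed $\epsilon$. On $A$, some sample median exceeds $\epsilon$.

If the exceedance probability were $1/2$ instead of $(1-\epsilon)/2$, then $A$ would have probability at least $1/2$. The likelihood ratio between these two laws has second moment $(1-\epsilon^2)^{-M}$. By Cauchy–Schwarz,
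$$P(A)\ge\tfrac14(1-\epsilon^2)^{2N}\ge\tfrac14n^{-1/2}$$
for small fixed $\epsilon$. Since $K\ge n/(C_0L)$, the event occurs in some cell with probability tending to one.

(2) Stirling's formula gives the following bound. If $V$ is binomial with success probability at most $1/2$ and mean $v$, and $x\to\infty$ with $x=o(\sqrt v)$, then
$$P(v-2x\sqrt v\le V<v-x\sqrt v)\ge e^{-Cx^2}.\tag{10}$$

By the Chebyshev and Markov inequalities, with probability tending to one at least half of the cells contain $M$ points with $|M-N|\le Nr$. In such a cell $k$, let $T$ be the number of positive responses minus the number of negative ones, so $S_k=-T/N$. By (10), $T/N\in[\epsilon r,2\epsilon r]$ with probability at least $n^{-C\epsilon^2}$.

Condition on such a $T$ and put $\theta=T/N+(\epsilon r)^{3/2}$. The number $V$ of responses in $(0,\theta]$ is binomial with parameters $(M+T)/2$ and $\theta$. Its mean is
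$$v=T/2+\tfrac12N(\epsilon r)^{3/2}+O(Nr^2).$$
Thus $(v-T/2)/\sqrt v\asymp\epsilon\sqrt L=o(\sqrt v)$. By (10), $V<T/2$ with probability at least $n^{-C\epsilon^2}$.

In that event, fewer than $M/2$ responses are at most $\theta$. Hence $\hat\beta_k+S_k>(\epsilon r)^{3/2}$. Choose $\epsilon$ with $2C\epsilon^2<c_0$ and use independence across cells.

(3) The coordinates of $\sqrt NS$ lie in $N^{-1/2}\mathbb Z$, while those of $G$ are independent standard normal. Each coordinate of $G$ is at distance at least $1/(4\sqrt N)$ from that lattice with probability tending to $1/2$. Since $K\to\infty$, the claim follows. ∎

## 9. The assumptions of CFS imply ours

In CFS, $\ell_q(y,\theta)=\rho(y,\eta(\theta);q)$, where $\eta$ is a strictly monotone $C^2$ link. Let $\psi$ be the derivative of $\rho$ in its second argument, $\Psi$ its conditional mean, and $\Psi_1$ the derivative of $\Psi$. Let $\bar\psi$ be their envelope for $\psi$ at the target. Then $\varphi_q(y,\theta)=\psi(y,\eta(\theta);q)\eta'(\theta)$.

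**(A1) and (A2)** follow directly from their Assumptions 1–3 and 6, with $a=Ch^m$.

**(A3).** Take $F=C(1+\bar\psi)$ and $w_q=\Psi_1\eta'^2$, evaluated at the target. The expansion of the conditional mean follows from their Assumption 4(ii) and (iv). Suppressing $y$ and $q$,
$$\varphi(\mu+t)-\varphi(\mu)=[\psi(\eta(\mu+t))-\psi(\eta(\mu))]\,\eta'(\mu+t)+\psi(\eta(\mu))\,[\eta'(\mu+t)-\eta'(\mu)].$$
The last term is $O(|t|F)$. By their Assumptions 3(iii) and 4(iii), the first bracket is bounded, and is $O(|t|^\alpha)$ outside an event of conditional probability $O(|t|)$.

So (A3) holds with $\gamma=\min(\alpha,1/2)$. It holds with $\gamma=\alpha$ when the Hölder bound is valid for all $y$. These are the two exponents in their Theorem 1.

**(A4).** Their Assumption 5 gives
$$\psi(y,\eta;q)=D_11\{y\le\eta\}+D_21\{y\le q\}+D_3q+\tau(y,\eta),$$
where $\tau$ is $\alpha$-Hölder in $\eta$ on compact sets, uniformly in $y$. Also, $\mu_q$ is monotone and Lipschitz in $q$.

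On one cell, $b^\top\beta$ ranges over a space of bounded dimension. The indicators therefore form VC classes of bounded index, both for $\theta=b^\top\beta$ and, by monotonicity, for $\theta=\mu_q$. The other factors are Hölder in a bounded parameter of bounded dimension. Sums and products of VC-type classes are VC type [24], which gives (A4).

**(S).** Their non-convex lemma assumes $\Psi_1\ge c$ between $\eta(\mu_q(x))$ and $\eta(\theta)$. Integrating twice gives $M_q(x,\theta)\ge c(\eta(\theta)-\eta(\mu_q(x)))^2$. By their Assumption 4(iv), $|\eta'|\ge c$ near the target. Monotonicity of $\eta$ then gives (S). Their condition $R\ge2\sup_q\|\beta_q\|_\infty$ gives the rest of (II).

**(A5) and (V).** Condition (A5) is condition (iv) of their Theorem 2. For (V), note that $s_q$ is the product of a bounded Lipschitz function of $q$ and a function bounded by $F$. The latter is a sum of bounded monotone, Lipschitz and $\alpha$-Hölder functions of $q$. So (V) holds whenever $\alpha\ge1/2$ or $\mathcal Q$ is a point. This includes all four of their examples.

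**Case (III).** Distribution regression has $\ell_q(y,\theta)=(1\{y\le q\}-\eta(\theta))^2$ with $\eta$ taking values in $(0,1)$. Here $M_q=(\eta(\theta)-\eta(\mu_q))^2$, so (S) holds for all real $\theta$. On a cell, the functions $\eta(b^\top\beta)$, $\beta\in\mathbb R^K$, are bounded monotone transforms of a space of bounded dimension, hence VC type. With a spline basis, Theorems 1–3 therefore apply to the unconstrained global minimizer of this non-convex problem.
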